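\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}

\title[Two minimal spheres: a short proof]{A short proof that every Riemannian $S^3$ contains two embedded minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhou recently showed that every Riemannian three-sphere contains two distinct embedded minimal two-spheres. We give a short proof. It uses one family of spheres, whose profile curves are polynomials, and small conformal changes of the metric.
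\end{abstract}

\maketitle

\section{Introduction}

The following question comes from Yau's list of 1982.

\begin{problem}[{\cite[Problem 89]{Yau}}]
Does every Riemannian metric on $S^3$ admit four distinct embedded minimal two-spheres?
\end{problem}

The purpose of this note is to give a simpler proof of the partial answer obtained by Wang and Zhou \cite{WZ-two}; see Theorem \ref{thm:main} below.

\begin{theoremA}
For every smooth Riemannian metric $g$, the manifold $(S^3,g)$ contains at least two distinct embedded minimal two-spheres.
\end{theoremA}

The first sphere was found by Simon and Smith \cite{Smith}. A second was obtained by White \cite{Whi91} under positive Ricci curvature, and by Haslhofer and Ketover \cite{HK} for bumpy metrics. Under either hypothesis Wang and Zhou \cite{WZ-four} found four, by means of a multiplicity one theorem. For arbitrary metrics, \cite{WZ-two} contains the only earlier proof of Theorem A that we know of.

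\subsection{Difficulties and ideas of the proof}
Suppose that $\Sigma$ is the only embedded minimal sphere and that it has area $1$. Then every min-max value is an integer. This is not absurd in itself, since higher multiplicity does occur for some metrics \cite{WZ-mult}.

We keep the overall strategy of \cite{WZ-two}. There, $k$ leaves of a foliation through $\Sigma$ are joined by necks to form a $k$-parameter family of spheres. An induction, using the relative isoperimetric inequality and the Mayer--Vietoris sequence, shows that this family has width $k$, while a direct estimate gives less than $k$ when $k$ is large. Most of the work in \cite{WZ-two} goes into building, estimating, interpolating and smoothing the necks, and into following min-max sequences near multiples of $\Sigma$. We replace that work by two devices.

\begin{itemize}
\item \emph{Polynomial profiles.} Let $t$ be the parameter of the foliation and $w$ a stereographic coordinate on the leaves. To a polynomial $p$ we assign the ball
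\[
\{\,|w|\le e^{p(t)}\,\}.
\]
For large $p$, its boundary looks like the leaves at the zeros of $p$ joined by thin necks. Colliding zeros need no special treatment, and the area is estimated by counting zeros. All these balls are images of one solid cylinder, so corners are rounded only once. Polynomials have long been used to build sweepouts by cycles, following Gromov and Guth; see \cite{Guth,MN}.

\smallskip
\item \emph{Changing the metric.} The inductive step must push the spheres that bisect a small ball $U$, disjoint from $\Sigma$, below an integer level. We shrink the metric slightly on $U$. This lowers their areas by a definite amount and creates no new minimal sphere in the relevant range of areas. So we need min-max theory only for the \emph{value} of a width, and need nothing about critical sets or multiplicities. Perturbing the metric away from the minimal surfaces is an idea borrowed from Irie, Marques and Neves \cite{IMN}.
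\end{itemize}

\subsection{Organization}
Section \ref{sec:pre} states the results we quote and draws two consequences of the uniqueness of $\Sigma$. Section \ref{sec:family} constructs the family, and Section \ref{sec:minmax} proves the theorem. Appendix \ref{app} excludes a contracting neighborhood of $\Sigma$ by Song's method \cite{Song}. That step is quoted in \cite{WZ-two}, and we prove it for completeness.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Minimal spheres are always smooth and embedded. We write $|S|$ for the area of a surface $S$. The space of smoothly embedded closed $3$-balls in $S^3$, with the smooth topology, is denoted by $\E$. Equivalently, $\E$ is the space of embedded spheres with a chosen side. Homology means reduced singular homology with $\mathbb Z_2$ coefficients.

\subsection{Results from the literature}
In the next three theorems, $S^3$ carries an arbitrary smooth metric.

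\begin{theorem}[Simon--Smith min-max theorem]\label{thm:SS}
Let $X$ be a finite simplicial complex, $Z$ a nonempty subcomplex, and $\Psi:X\to\E$ a continuous map. Let $W$ be the infimum of $\max_X|\partial\Psi'|$ over the maps $\Psi'$ homotopic to $\Psi$ relative to $Z$. If $W>\max_Z|\partial\Psi|$, then $W=\sum_i m_i|\Gamma_i|$ for finitely many minimal spheres $\Gamma_i$ and positive integers $m_i$.
\end{theorem}

See \cite{Smith,CD,DP} for one parameter and \cite[Theorem 2.1 and Appendix]{CGK} for several. The statement for pairs $(X,Z)$, realized as cubical complexes, is contained in \cite[Theorem 7.3]{WZ-four}; we do not use the information on the $m_i$ given there.

\begin{theorem}[Compactness; \cite{CS}, {\cite[Theorem 1.1]{Whi18}}]\label{thm:cpt}
Let $g_i\to g$ smoothly, and let $S_i$ be $g_i$-minimal spheres of bounded area. Then a subsequence converges in the Hausdorff distance to a $g$-minimal sphere.
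\end{theorem}

The cited theorem gives a connected embedded minimal limit, with smooth convergence, possibly with multiplicity, away from finitely many points. The limit is two-sided, so the sheets of $S_i$ over it are graphs. Hence the limit minus finitely many disks embeds in $S_i$, and has genus zero.

\begin{theorem}[{\cite[Theorem 1.8 and Section 3]{HK}}]\label{thm:HK}
Let $D\subset S^3$ be a smooth ball with strictly mean convex boundary and with no stable minimal sphere in its interior. Then the complement in $D$ of some finite graph is smoothly foliated by mean convex spheres, which start at $\partial D$ and shrink to the graph.
\end{theorem}

The areas of these spheres decrease to $0$. Indeed, their outward unit normal has nonnegative divergence, so a leaf has no more area than any surface in $D$ enclosing it, and a graph has neighborhoods with arbitrarily small boundary area.

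We also use P\'olya's inequality \cite{AZ}: for a monic polynomial $P$ of degree $k\ge1$, the set $\{t\in\R:|P(t)|\le 2\}$ has length at most $4$. By scaling,
\begin{equation}\label{eq:polya}
\operatorname{length}\{t\in\R:|P(t)|\le y\}\le 4y^{1/k}\qquad\text{for all }y>0.
\end{equation}

\subsection{Two consequences of uniqueness}
There is at least one minimal sphere by \cite{Smith}. Arguing by contradiction and rescaling $g$, we assume until the end of Section \ref{sec:minmax} that
\begin{equation}\label{eq:unique}
\text{$\Sigma$ is the only minimal sphere in $(S^3,g)$, and $|\Sigma|=1$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:deform}
Let $k\ge1$ be an integer, and let $\varphi:S^3\to[0,1]$ be a smooth function vanishing near $\Sigma$. For $\Omega\in\E$ put $\A^\epsilon(\Omega)=\int_{\partial\Omega}(1-\epsilon\varphi)$. There is $\epsilon_0\in(0,1)$ such that the inclusion
\[
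\{\A^\epsilon<j+\eta\}\subset\{\A^\epsilon<j+1\}
\]
is injective on homology for all $\epsilon\in[0,\epsilon_0]$, $\eta\in(0,1)$ and $j\in\{0,\dots,k-1\}$.
\end{lemma}

\begin{proof}
The functional $\A^\epsilon$ is the boundary area in the metric $g_\epsilon=(1-\epsilon\varphi)g$. For all small $\epsilon$, the only $g_\epsilon$-minimal sphere of area at most $k$ is $\Sigma$. Otherwise Theorem \ref{thm:cpt} gives $\epsilon_i\to0$ and $g_{\epsilon_i}$-minimal spheres $S_i\ne\Sigma$ converging to $\Sigma$. These eventually lie where $g_{\epsilon_i}=g$, contrary to \eqref{eq:unique}.

Suppose that a nonzero cycle in the smaller set bounds a chain in the larger one. Represent the chain by a map of a finite complex $X$, with the cycle carried by a subcomplex $Z$. Its width $W$ in the metric $g_\epsilon$ is less than $j+1\le k$. If $W\ge j+\eta$, then Theorem \ref{thm:SS} makes $W$ an integer, which is impossible. So $W<j+\eta$, and the cycle bounds in the smaller set.
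\end{proof}

\begin{lemma}\label{lem:foliation}
There are an open interval $I\ni0$ and a smooth embedding $S^2\times I\subset S^3$ such that $S^2\times\{0\}=\Sigma$ and the areas $a(t)=|S^2\times\{t\}|$ satisfy
\[
a(t)<1\ \text{ for }t\ne0,\qquad a(t)\to0\ \text{ at both ends of }I.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the first eigenvalue of the Jacobi operator of $\Sigma$, with eigenfunction $\phi>0$. A neighborhood of $\Sigma$ is foliated by normal graphs, on each of which the mean curvature is either nowhere zero or identically zero. If $\lambda\neq0$, take the graphs of $t\phi$. If $\lambda=0$, take the constant mean curvature graphs of functions $t\phi+O(t^2)$ given by the implicit function theorem; cf.\ \cite{Song}.

By \eqref{eq:unique}, no leaf other than $\Sigma$ is minimal. So on each side of $\Sigma$ the mean curvature vectors all point toward $\Sigma$ or all point away from it. Lemma \ref{lem:song} excludes the first alternative. Thus a nearby leaf on each side has area less than $1$, as do the leaves between it and $\Sigma$, and it bounds a strictly mean convex ball disjoint from $\Sigma$. Continue the foliation into these two balls by Theorem \ref{thm:HK}. Near each junction leaf, write the leaves as graphs of functions $u(\cdot,t)$ over it and mollify $u$ in $t$. This preserves $\partial_tu>0$ and keeps the areas below $1$.
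\end{proof}

\section{Construction of a family of spheres}\label{sec:family}

\subsection{Balls with polynomial profiles}
By Moser's argument \cite{Moser}, we may reparametrize the leaves in Lemma \ref{lem:foliation}, smoothly in $t$, so that the area form of $S^2\times\{t\}$ is $a(t)/4\pi$ times that of the unit round sphere. Write $S^2=\C\cup\{\infty\}$ and $w=e^{s+i\theta}$. The round metric is then $\sech^2s\,(ds^2+d\theta^2)$.

Since the leaves are compact, $2\pi|\partial_t|_g|\partial_\theta|_g\le b(t)\sech s$ for some smooth function $b>0$. We replace $t$ by $\int_0^tb$, which may make $I$ unbounded. Then
\begin{equation}\label{eq:coords}
|\partial_s\wedge\partial_\theta|_g=\frac{a(t)}{4\pi}\sech^2s,\qquad
|\partial_t\wedge\partial_\theta|_g\le\frac1{2\pi}\sech s .
\end{equation}

Let $J=[t_-,t_+]\subset I$. For a real polynomial $p$, define the ball with corners
\[
\Omega_p=\{(w,t)\in\C\times J:\ |w|\le e^{p(t)}\}.
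\]
For a nonzero polynomial $q$, let $N(q)$ be the sum of $a(t)$ over the zeros $t\in J$ of $q$, counted with multiplicity. Thus $N(q)\le\deg q$. Let $\mu$ be the probability measure $\frac12\sech^2s\,ds$ on $\R$, and for nonconstant $p$ put
\[
E(p)=\int_J\sech p(t)\,dt+\int_\R N(p-s)\,d\mu(s).
\]

The boundary of $\Omega_p$ consists of a disk in each end leaf and the annulus $\{s=p(t)\}$. By \eqref{eq:coords}, the area element of the annulus satisfies
\[
|(\partial_t+p'\partial_s)\wedge\partial_\theta|_g\le\frac1{2\pi}\sech p+\frac{a}{4\pi}|p'|\sech^2p .
\]
Integrating, and substituting $s=p(t)$ in the last term, we obtain
\begin{equation}\label{eq:area}
|\partial\Omega_p|\le E(p)+a(t_-)+a(t_+).
\end{equation}

\subsection{An area upper bound}

\begin{lemma}\label{lem:gain}
There is an integer $k\geq2$, independent of $J$, such that $E(p)\le k-\frac14$ for every real polynomial $p$ with leading term $(64t)^k$.
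\end{lemma}

\begin{proof}
By \eqref{eq:polya}, the set $\{|p|\le y\}$ has length at most $y^{1/k}/16$. Hence, for every $k\geq 1$,
\[
\int_J\sech p\,dt\le2\int_\R e^{-|p|}\,dt\le\frac18\int_0^\infty y^{1/k}e^{-y}\,dy\le\frac18 .
\]

The set $\{a\ge\frac12\}$ is compact, and $a<1$ away from $0$. So there is $C>0$ such that
\[
64|t|\le\tfrac14+C\,(1-a(t))\qquad\text{whenever }a(t)\ge\tfrac12 .
\]
Fix $k\ge\max\{2,2C\}$, and suppose that $N(p-s)>k-\frac12$. Then all the zeros $t_1,\dots,t_k$ of $p-s$ lie in $J$, and $\sum_i(1-a(t_i))<\frac12$. By the inequality of arithmetic and geometric means,
\[
|p(0)-s|=\prod_{i=1}^k64|t_i|\le\Big(\frac14+\frac C{2k}\Big)^k\le\frac14 .
\]
Such values of $s$ therefore form a set of $\mu$-measure at most $\frac14$. Since $N(p-s)\le k$ for every $s$, we get $\int N(p-s)\,d\mu\le k-\frac12+\frac18$. Adding the two estimates proves the lemma.
\end{proof}

\subsection{The smooth family}
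Fix this $k$. Identify the polynomials of degree less than $k$ with $\R^k$ through their coefficients, and let $\B^k$ be the closed unit ball. For $0\le j<k$, let $\Sp^j$ be the sphere of unit vectors of degree at most $j$. Let $\Sp^j_+$ and $\Sp^j_-$ be the hemispheres on which the coefficient of $t^j$ is nonnegative and nonpositive, respectively. Thus $\partial\B^k=\Sp^{k-1}$, and $\partial\Sp^j_\pm=\Sp^{j-1}$ for $j\geq1$.

Fix also $0<\alpha<\beta$ in $I$ and a small geodesic ball $U$ with closure in $(\C\setminus\{0\})\times[\alpha,\beta]$. Put
\[
v(\Omega)=\vol(U\cap\Omega)-\vol(U\setminus\Omega).
\]

\begin{proposition}\label{prop:family}
For every $\eta>0$ there is a continuous map $\Phi:\B^k\to\E$ such that, for $0\le j<k$:
\begin{enumerate}
\item $|\partial\Phi(q)|<k$ for all $q\in\B^k$;
\item $|\partial\Phi(q)|<j+\eta$ for all $q\in\Sp^j$;
\item if $q\in\Sp^j_\pm$, then $|\partial\Phi(q)|<j$ or $\pm v(\Phi(q))>0$.
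\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\eta<\frac14$ and that $a(t)<1-\eta$ for $t\ge\alpha$. Choose $J$ with $[\alpha,\beta]$ in its interior and $a(t_-)+a(t_+)<\eta/4$. We claim that for all large $R$ the polynomials $p=(64t)^k+Rq$ satisfy
\begin{enumerate}
\item[(a)] $E(p)<j+\eta/2$ if $q\in\Sp^j$;
\item[(b)] $E(p)<j-\eta$ or $\pm v(\Omega_p)>0$ if $q\in\Sp^j_\pm$.
\end{enumerate}

By compactness it suffices to check this for large $i$ along sequences $R_i\to\infty$ and $q_i\to q$ in $\Sp^j_\pm$. The corresponding polynomials satisfy $(p_i-s)/R_i\to q$ for each $s\in\R$. Hence $\sech p_i\to0$ away from the zeros of $q$, and $\limsup N(p_i-s)\le N(q)$ by Hurwitz's theorem. Both integrands in $E$ are bounded and $J$ is compact, so Fatou's lemma gives
\[
\limsup_{i\to\infty}E(p_i)\le N(q)\le j .
\]
This proves (a), and also (b) when $N(q)<j-\eta$. If $N(q)\ge j-\eta$, then $q$ has degree exactly $j$ and no zero in $[\alpha,\infty)$. So $\pm q>0$ there, and $\pm p_i\to\infty$ uniformly on $[\alpha,\beta]$. Then $v(\Omega_{p_i})=\pm\vol(U)$ for large $i$, and (b) holds again.

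Fix such an $R$. We have $\Omega_p=T_p(\Omega_0)$, where $\Omega_0=\{|w|\le1\}\times J$ and $T_p$ is the diffeomorphism $(w,t)\mapsto(e^{p(t)}w,t)$ of $\C\times I$. Round off the two edges of $\Omega_0$ to get a smooth ball $Q\subset\Omega_0$, and set
\[
\Phi(q)=T_p(Q),\qquad p=(64t)^k+Rq,\quad q\in\B^k .
\]
These maps $T_p$ preserve $t$ and have uniformly bounded derivatives on $\Omega_0$, while the area of $\partial Q\setminus\partial\Omega_0$ can be made as small as we like. So for a fine enough rounding we have $v(\Phi(q))=v(\Omega_p)$ and, by \eqref{eq:area}, $|\partial\Phi(q)|\le E(p)+\eta/2$. Now (1), (2) and (3) follow from Lemma \ref{lem:gain}, (a) and (b), respectively.
\end{proof}

\section{The min-max argument and the main result}\label{sec:minmax}

\begin{theorem}\label{thm:main}
For every smooth metric $g$, there are at least two distinct embedded minimal spheres in $(S^3,g)$.
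\end{theorem}

\begin{proof}
Assume \eqref{eq:unique}, and let $k$, $U$ and $v$ be as in Section \ref{sec:family}. Choose a smooth function $\varphi:S^3\to[0,1]$ that equals $1$ on $U$ and vanishes near $\Sigma$. Let $\epsilon_0$ be given by Lemma \ref{lem:deform}, and put
\[
\A_j=\A^{(k-1-j)\epsilon_0/k},\qquad j=-1,0,\dots,k-1 .
\]
These functionals, like $v$, are continuous on $\E$, and $0\le\A_j(\Omega)\le|\partial\Omega|$. By the relative isoperimetric inequality, there is $c\in(0,1)$ such that $|\partial\Omega\cap U|\ge c$ whenever $v(\Omega)=0$. With $\eta=c\epsilon_0/k$, this gives
\begin{equation}\label{eq:drop}
v(\Omega)=0\quad\Longrightarrow\quad\A_{j-1}(\Omega)\le\A_j(\Omega)-\eta .
\end{equation}
Let $\Phi$ be given by Proposition \ref{prop:family} for this $\eta$. For $0\le j<k$ consider the statement
\[
(H_j)\qquad\text{the cycle $\Phi|_{\Sp^j}$ is null-homologous in $\{\A_j<j+1\}$.}
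\]
Property (1) gives $(H_{k-1})$. We show that $(H_j)$ implies $(H_{j-1})$ for $j\ge1$, and that $(H_0)$ is false.

Assume $(H_j)$. By property (2) and Lemma \ref{lem:deform}, the cycle $\Phi|_{\Sp^j}$ is already null-homologous in $\mathscr X=\{\A_j<j+\eta\}$. Define the open sets
\[
\mathscr Y=\mathscr X\cap\{\A_{j-1}<j\},\qquad
\mathscr X_\pm=\mathscr Y\cup\big(\mathscr X\cap\{\pm v>0\}\big).
\]
Then $\mathscr X_+\cap\mathscr X_-=\mathscr Y$. Moreover $\mathscr X_+\cup\mathscr X_-=\mathscr X$ by \eqref{eq:drop}, and $\Phi(\Sp^j_\pm)\subset\mathscr X_\pm$ by property (3).

If $j\ge1$, the Mayer--Vietoris map $\widetilde H_j(\mathscr X)\to\widetilde H_{j-1}(\mathscr Y)$ sends the class of $\Phi|_{\Sp^j}$ to that of $\Phi|_{\Sp^{j-1}}$. The latter class is therefore zero, which gives $(H_{j-1})$.

If $j=0$, then $\mathscr Y$ is empty. So the two points of $\Phi(\Sp^0)$ lie in different components of $\mathscr X$, and $\Phi|_{\Sp^0}$ is not null-homologous there. This contradiction shows that \eqref{eq:unique} is false.
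\end{proof}

\appendix

\section{Contracting neighborhoods}\label{app}

The method here is Song's cylindrical extension \cite{Song}, which was applied to spheres in \cite{WZ-four}. We use the strong maximum principle in the following form \cite[Theorem 4]{Whi10}. Let $V$ be a stationary integral $2$-varifold in a smooth, not necessarily complete, Riemannian $3$-manifold with connected minimal boundary. If $\spt V$ meets the boundary, then the boundary is a connected component of $\spt V$.

\begin{lemma}\label{lem:song}
Let $B\subset(S^3,g)$ be a ball bounded by a minimal sphere $\Sigma$. Let $\Sigma\times[-1,1]$ be a foliated neighborhood of $\Sigma=\Sigma\times\{0\}$, with $t>0$ inside $B$. Suppose that the mean curvature vectors of the leaves with $t>0$ are nonzero and point toward $\Sigma$. Then the interior of $B$ contains a minimal sphere.
\end{lemma}

\begin{proof}
Choose the coordinates $(x,t)$ so that $\partial_t$ is normal to the leaves. Let $\rho(x,t)$ be the area element of the leaves relative to that of $\Sigma$. By the first variation formula, $\partial_t\rho=0$ at $t=0$ and $\partial_t\rho>0$ for $t>0$.

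\smallskip
\noindent\textbf{Step I: attaching a long capped cylinder.}
By \cite{Moser} there is a round metric $\gamma$ on $\Sigma$ with the same area form as $g$. For a large $L$, to be fixed below, form a $3$-sphere $M$ from $B\cup(\Sigma\times[-L-1,0])$ by collapsing the last leaf to a pole. Give $M$ a smooth metric $\bar g$ that equals $g$ near $B$ and equals $dt^2+r(t)^2\gamma$ for $t\le-\frac12$, interpolating in between with a cutoff function of $t$. Here $r=1$ for $t\geq-L$, and $r'>0$ for $t<-L$. From now on $\rho$ refers to $\bar g$. Put
\[
f(x,t)=\frac{\rho(x,t^+)}{\rho(x,t)}\ \text{ on }\Sigma\times[-1,1],\qquad f=1\ \text{ elsewhere},
\]
where $t^+=\max\{t,0\}$. Then $f$ is $C^1$, and it is smooth up to $\Sigma$ from either side. In the metric $f\bar g$ the leaves have area element $f\rho$, so those with $-L\le t\le0$ are minimal.

There are smooth positive functions $f_i\to f$ in $C^1$ such that
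\begin{equation}\label{eq:fi}
f_i=1\ \text{ outside }\{t<2/i\},\qquad\partial_t(f_i\rho)>0\ \text{ for }-L-1<t\le1 .
\end{equation}
To construct them, first replace $t^+$ by a smooth function $\tau_i(t)$ that agrees with it outside $(0,1/i)$ and has $0\le\tau_i'\le2$. This is a $C^1$-small change of $f$ because $\partial_t\rho(x,0)=0$. Then multiply by $e^{\psi_i(t)}$, where $\psi_i$ is $C^1$-small and nondecreasing, is constant near the pole, vanishes for $t\ge2/i$, and has $\psi_i'>0$ on $[-L,1/i]$.

\smallskip
\noindent\textbf{Step II: min-max.}
Sweep out $M$ by the leaves with $t\le0$, followed by a fixed sweepout of $B$. Stop at a tiny sphere at each end; by the isoperimetric inequality, Theorem \ref{thm:SS} applies to this path. For large $i$ it gives an $f_i\bar g$-minimal sphere $S_i$ whose area is bounded by a constant independent of $i$ and $L$. Each $S_i$ meets $K=M\setminus\{t<1\}$. Otherwise, at a maximum point of $t$, it would touch a leaf from the side on which that leaf is strictly mean convex, by \eqref{eq:fi}.

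The mean curvature of $S_i$ in the metric $\bar g$ is at most $|\nabla\log f_i|$, which is uniformly bounded. By Allard's compactness theorem and the monotonicity formula \cite{Simon}, a subsequence converges to an integral varifold $V$, and converges to $\spt V$ in the Hausdorff distance. So $\spt V$ is connected and meets $K$. Since $f_i\to f$ in $C^1$, the varifold $V$ is stationary for $f\bar g$.

\smallskip
\noindent\textbf{Step III: the limit lies inside $B$.}
If $\spt V$ crossed the product region $\Sigma\times[-L,-1]$, the monotonicity formula would bound the mass of $V$ from below by a quantity growing linearly in $L$. We fix $L$ so large that this is impossible.

Suppose that $\spt V$ meets $\{t\le0\}$, and let $t_0\in(-L,0]$ be the minimum of $t$ on it. For small $\delta>0$, the metric $f\bar g$ is smooth on $\Sigma\times[t_0,t_0+\delta)$, and the boundary of this region is minimal. By the maximum principle, $\Sigma\times\{t_0\}$ is a component of $\spt V$. This is absurd, as $\spt V$ is connected and meets $K$.

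Hence $\spt V$ lies in the interior of $B$. For large $i$, the sphere $S_i$ then lies in the part of the interior of $B$ where $f_i\bar g=g$, and so it is minimal for $g$.
\end{proof}

\end{document}
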